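\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\def\s{\mathbb{S}}
\def\h{\mathbb{H}}
\def\r{\mathbb{R}}
\def\c{\mathbb{C}}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{Minimal Lagrangian submanifolds in the complex hyperbolic space containing \\ an umbilical hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the classification, due to Castro, Montealegre and Urbano, of the minimal Lagrangian submanifolds of $\c\h^n$ foliated by umbilical hypersurfaces of Lagrangian subspaces. Geodesic spheres, tubes and horospheres are treated together. The proof looks at only one leaf, so it gives the same conclusion for every connected minimal Lagrangian submanifold that contains an open piece of a single such hypersurface.
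\end{abstract}

\section{Introduction}

The Lagrangian catenoid of Harvey and Lawson [HL] is one of the basic special Lagrangian submanifolds of $\c^n$. Castro and Urbano [CU] showed that it is the only non-flat one foliated by round $(n-1)$-spheres. For $n\geq 3$, Anciaux, Castro and Romon [ACR] recovered this by parametrizing all the Lagrangian submanifolds with such a foliation and computing their Lagrangian angle.

The corresponding problem in the complex hyperbolic space $\c\h^n$ was solved by Castro, Montealegre and Urbano [CMU]. They constructed three families of minimal Lagrangian submanifolds, foliated respectively by geodesic spheres, tubes over hyperplanes and horospheres of Lagrangian subspaces. Their main result ([CMU, Theorem 4]) says that no other minimal Lagrangian submanifold admits such a foliation, apart from the totally geodesic ones. Their proof, the only one known to us, goes case by case. It describes the leaves by a curve of matrices, normalizes this curve by solving matrix differential equations, and computes the mean curvature to show that the submanifold has a large symmetry group. A separate classification of the invariant submanifolds ([CMU, Theorems 1, 2 and 3]) then finishes the argument.

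Here we never study how the leaves move. Along one leaf, the submanifold makes an angle $\alpha$ with the Lagrangian subspace containing that leaf, and minimality says that $\alpha$ is constant. Every constant angle is realized by one of the examples, and two minimal submanifolds which are tangent along a hypersurface coincide. In Theorem 1 we construct the three families with a single formula. In Theorem 2 we carry out the argument just described, which needs one leaf and no foliation. Theorem 4 of [CMU] is Corollary 1, and the classification of the invariant submanifolds, formerly a step in the proof, is Corollary 2. No result of [CMU] is used. Besides the elementary geometry of the Hopf fibration, we rely only on the classical analyticity of minimal submanifolds.

The ideas have precedents. A minimal surface of $\r^3$ having a circular arc as a line of curvature lies in a catenoid or a plane, by the same reasoning with Bj\"orling's problem (see [CDO, Lemma 6]). The Cauchy problem for minimal Lagrangian submanifolds goes back to [HL, \S III.5] in $\c^n$ and to Bryant [B] in K\"ahler--Einstein manifolds. Recently Gao, Luo, Ma and Yin [GLMY] have used comparison with a model having the same Cauchy data for a capillary problem in $\c^n$. Lemmas 1 and 2 below are standard (see [CLU] for the first one in the sphere), and the use of $\alpha$ as an unknown in the profile equations follows [ACR]. The examples themselves are those of [CMU].

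\section{Preliminaries}

\subsection{The complex hyperbolic space}

Throughout, $n\geq 2$ and submanifolds are smooth and connected. We equip $\c^{n+1}$ with the form $(z,w)=\sum_{j=1}^n z_j\bar w_j-z_{n+1}\bar w_{n+1}$, whose unitary group is denoted by $U^1(n+1)$. Then $\c\h^n$ is the quotient of $\h^{2n+1}_1=\{(z,z)=-1\}$ by $\s^1$, with the metric $\langle,\rangle$ induced by $\Re(,)$ and the complex structure $J$ induced by $i$. We write $[z]$ for the class of $z$. The real points of $\h^{2n+1}_1$ with $z_{n+1}>0$ form $\r\h^n$, which we also regard as a totally geodesic submanifold of $\c\h^n$. Its images under $U^1(n+1)$ are the {\em Lagrangian subspaces}.

Up to isometries, the umbilical, non totally geodesic, hypersurfaces of $\r\h^n$ are the hypersurfaces $P_r=\{p(r,x)\,/\,x\in Q\}$, $r\in I$, of the following list. In each case we also fix two functions $h,k$ and a real vector $c$.
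\begin{description}
\item[a)] {\em Geodesic spheres.} $Q=\s^{n-1}$, $I=(0,\infty)$, $h=\sinh r$, $k=\cosh r$,
\[
c=(0,\dots,0,1),\qquad p(r,x)=(\sinh r\;x,\cosh r).
\]
\item[b)] {\em Tubes over hyperplanes.} $Q=\r\h^{n-1}$, $I=(0,\infty)$, $h=\cosh r$, $k=\sinh r$,
\[
c=(-1,0,\dots,0),\qquad p(r,x)=(\sinh r,\cosh r\;x).
\]
\item[c)] {\em Horospheres.} $Q=\r^{n-1}$, $I=\r$, $h=k=e^r$,
\[
c=(0,\dots,0,1,1),\qquad p(r,x)=e^r\Big(x,\frac{|x|^2-1}{2},\frac{|x|^2+1}{2}\Big)+\frac{e^{-r}}{2}\,c.
\]
\end{description}
Their images under $U^1(n+1)$ will be called {\em umbilical hypersurfaces of type} a), b) and c). The identity component $G$ of the stabilizer of $c$ in the isometry group of $\r\h^n$ is $SO(n)$, $SO^1_0(n)$ and $SO(n-1)\ltimes\r^{n-1}$ respectively, and it is transitive on each $P_r$.

In all three cases $dh/dr=k$, $dk/dr=h$, the metric of $P_r$ is $h^2g_Q$, the vector $\nu=\partial p/\partial r$ is its unit normal in $\r\h^n$, and
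\[
c=kp-h\nu,\qquad (p,c)=-k,\qquad \varepsilon:=(c,c)=h^2-k^2\in\{-1,1,0\}.
\]
The operator $Tz=(z,c)c$ of $\c^{n+1}$ is self-adjoint and commutes with $G$. It satisfies
\begin{equation}\label{T}
T^2=\varepsilon T,\qquad {\rm trace}\,T=\varepsilon,\qquad Tp=-kc=-k^2p+hk\,\nu .
\end{equation}

\subsection{Lagrangian submanifolds in $\c\h^n$}

An immersion $\phi:M^n\rightarrow\c\h^n$ is Lagrangian if and only if it has local lifts $F$ to $\h^{2n+1}_1$ which are horizontal, that is, $(dF,F)=0$. Horizontal lifts of a map on a connected manifold differ by a constant phase. If $\sigma$ is the second fundamental form of a Lagrangian immersion, then $\langle\sigma(X,Y),JZ\rangle$ is totally symmetric.

We identify tangent vectors with their images under $dF$. An orthonormal frame $E_1,\dots,E_n$ of $M$, together with $F$, is then a unitary basis of $\c^{n+1}$. So
\[
\det(E_1,\dots,E_n,F)=e^{i\beta},
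\]
where $\beta$ is the {\em Lagrangian angle}. Modulo $\pi$ it does not depend on the frame.

\begin{lemma}
$\phi$ is minimal if and only if $\beta$ is locally constant.
\end{lemma}
{\it Proof:\/} Let $D$ be the derivative of $\c^{n+1}$. Differentiating the determinant gives $i\,d\beta(X)=\sum_j(D_XE_j,E_j)-(D_XF,F)$, and the last term is zero. Hence
\[
d\beta(X)=\sum_j\langle\sigma(X,E_j),JE_j\rangle=\Big\langle\sum_j\sigma(E_j,E_j),JX\Big\rangle .\quad{}_{\diamondsuit}
\]

In analytic coordinates $(x,y)\in\r^n\times\r^n$ of $\c\h^n$, a graph $y=u(x)$ is minimal when
\begin{equation}\label{graph}
\sum_{j,l}g^{jl}(x,u,Du)\,u_{x_jx_l}=B(x,u,Du),
\end{equation}
where $(g^{jl})$ is the inverse of the induced metric and $g^{jl}$, $B$ are analytic. Smooth solutions of analytic elliptic systems are analytic [M], so minimal submanifolds of $\c\h^n$ are analytic.

We say that $\phi$ is {\em tangent} to a submanifold $L$ at $q$ if $\phi(q)\in L$ and $\phi_*T_qM=T_{\phi(q)}L$.

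\begin{lemma}
Let $L^n\subset\c\h^n$ be a properly embedded minimal submanifold. If a minimal immersion $\phi:M^n\rightarrow\c\h^n$ is tangent to $L$ at all the points of a hypersurface $\Sigma$ of $M$, then $\phi(M)$ is an open subset of $L$.
\end{lemma}
{\it Proof:\/} Near a point of tangency $q$, take analytic coordinates in which $L=\{y=0\}$. Then $B(x,0,0)=0$, and $\phi$ is the graph of an analytic solution $u$ of (\ref{graph}).

If $q\in\Sigma$, then $u$ and $Du$ vanish on a hypersurface, which a smooth change of $x$ turns into $\{x_1=0\}$. As $g^{11}>0$, equation (\ref{graph}) expresses $u_{x_1x_1}$ linearly, with smooth coefficients, in terms of $u$, $Du$ and the other second derivatives. Differentiating repeatedly in $x_1$, we see by induction that all the derivatives of $u$ vanish on $\{x_1=0\}$. So $u=0$ near $q$, and the interior $U$ of $\phi^{-1}(L)$ is not empty.

A point of $\overline U$ is again a point of tangency, and there the analytic function $u$ vanishes on an open set, hence identically. So $U$ is closed and $U=M$.$_{\diamondsuit}$

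\section{Examples of minimal Lagrangian submanifolds with symmetries}

Fix one of the cases a), b), c). The function $f=h^nk$ is an increasing diffeomorphism of $I$ onto $(0,\infty)$, with logarithmic derivative $m=nk/h+h/k\geq 2$.

\begin{theorem}
For $\rho\in I$, the solution of
\begin{equation}\label{ode}
r''=(1-(r')^2)\,m(r),\qquad r(0)=\rho,\quad r'(0)=0,
\end{equation}
is defined on $\r$. Put $a=f(\rho)$ and
\[
\theta(s)=\int_0^s\frac{a\,dt}{h^{n+1}},\qquad \psi(s)=\int_0^s\frac{a\,dt}{h^{n+1}k^2},\qquad A(s)=e^{i\theta(s)}e^{i\psi(s)T}\in U^1(n+1),
\]
with $h$ and $k$ evaluated at $r(t)$, and let
\[
F_\rho(s,x)=A(s)\,p(r(s),x),\qquad (s,x)\in\r\times Q.
\]
Then $[F_\rho]$ is a proper, $G$-invariant, minimal Lagrangian embedding, not totally geodesic, with induced metric $ds^2+h^2g_Q$.

Moreover, given $r_0\in I$ and $\alpha_0\in(0,\pi)$, there are $\rho$ and $s_0$ such that, for every $x\in Q$,
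\begin{equation}\label{data}
F_\rho(s_0,x)=A(s_0)\,p(r_0,x),\qquad \partial_sF_\rho(s_0,x)=A(s_0)\,e^{i\alpha_0}\nu(r_0,x).
\end{equation}
\end{theorem}

{\it Proof:\/} Consider the system
\[
r'=\cos\alpha,\qquad \alpha'=-m(r)\sin\alpha,\qquad r(0)=\rho,\quad\alpha(0)=\pi/2 .
\]
Its first component solves (\ref{ode}), and $f(r)\sin\alpha$ has derivative zero, so
\begin{equation}\label{int}
f(r)\sin\alpha=a .
\end{equation}
Hence $0<\alpha<\pi$ and $r\geq\rho$. As $|r'|\leq 1$, the solution is defined on $\r$. Since $\alpha'\leq-2\sin\alpha$, the function $\alpha$ decreases from $\pi$ to $0$.

By (\ref{int}), $\theta'=(k/h)\sin\alpha$ and $\psi'=\sin\alpha/(hk)$. So (\ref{T}) gives
\begin{equation}\label{Fs}
\partial_sF_\rho=A\big((r'+ihk\psi')\nu+i(\theta'-k^2\psi')p\big)=A\,e^{i\alpha}\nu .
\end{equation}
Thus $F_\rho$ is a horizontal immersion with the stated metric, and it is $G$-invariant because $G$ commutes with $A$. As $\det A=e^{i(n+1)\theta+i\varepsilon\psi}$, its Lagrangian angle is $\beta=\alpha+(n+1)\theta+\varepsilon\psi$ modulo $\pi$, and
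\[
\beta'=\Big(-\frac{nk}{h}-\frac hk+\frac{(n+1)k}{h}+\frac{h^2-k^2}{hk}\Big)\sin\alpha=0 .
\]
By Lemma 1, $[F_\rho]$ is minimal. For $X$ tangent to $Q$, (\ref{Fs}) and $d_x\nu=(k/h)\,d_xp$ give $\sigma(X,\partial_s)=\theta'JX$, so it is not totally geodesic.

To get (\ref{data}), choose $\rho$ with $f(\rho)=f(r_0)\sin\alpha_0$ and then $s_0$ with $\alpha(s_0)=\alpha_0$. Then $r(s_0)=r_0$ by (\ref{int}), and (\ref{Fs}) applies.

It remains to see that $[F_\rho]$ is proper and injective. Each slice $\{s\}\times Q$ is properly embedded, and $|(F_\rho,c)|=k(r(s))\rightarrow\infty$ as $|s|\rightarrow\infty$, so the map is proper. Suppose that the slices at $s\neq t$ meet, and put $\tau=\psi(s)-\psi(t)\neq0$. Then, for some $p\in P_{r(s)}$, the vector $e^{i\tau T}p$ is a complex multiple of a real vector. By (\ref{T}),
\[
e^{i\tau T}p=p-k\lambda c,\qquad \Im\lambda=\tau\ \mbox{ if }\varepsilon=0,\qquad \Im\lambda=\sin\tau\ \mbox{ if }\varepsilon=\pm1 .
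\]
The real vectors $p$ and $c$ are independent, so $\Im\lambda=0$. This is impossible if $\varepsilon=0$. If $\varepsilon=\pm1$, then $0<\psi'=-\alpha'/(nk^2+h^2)<-\alpha'$, so $0<|\tau|<\pi$ and it is impossible too.$_{\diamondsuit}$

\vspace{0.3cm}

Written out, the three families are
\[
\begin{array}{ll}
\mbox{a)} & \big[\big(\sinh r\;e^{i\theta}x,\ \cosh r\;e^{i(\theta-\psi)}\big)\big],\qquad (\theta-\psi)'=\theta'\tanh^2r,\\[4pt]
\mbox{b)} & \big[\big(\sinh r\;e^{i(\theta+\psi)},\ \cosh r\;e^{i\theta}x\big)\big],\qquad (\theta+\psi)'=\theta'\coth^2r,\\[4pt]
\mbox{c)} & \big[e^{i\theta}\big(p(r,x)-i\psi e^rc\big)\big],\qquad e^{r(s)}=e^\rho\cosh^{\frac1{n+1}}((n+1)s).
\end{array}
\]
These are the embeddings $\Phi_\rho$, $\Psi_\rho$ and $\Upsilon_{e^\rho}$ of [CMU, Theorems 1, 2 and 3]. The factor $a$ in the integrals is missing from the displayed statements in the arXiv version of [CMU], but it appears in the proofs there, and minimality requires it.

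\begin{remark}
{\rm The cubic form $\langle\sigma(\cdot,\cdot),J\cdot\rangle$ vanishes on each slice, since the slice lies in a Lagrangian subspace. Together with $\sigma(X,\partial_s)=\theta'JX$ and minimality, this gives $|\sigma|^2=(n-1)(n+2)(\theta')^2$. So $\int|\sigma|^ndv$ is a positive multiple of ${\rm vol}(Q)\int_\r h^{-n^2-1}ds$, and the last integral converges because $r'\rightarrow\pm1$ as $s\rightarrow\pm\infty$. Thus $\int|\sigma|^ndv<\infty$ in case a). In cases b) and c), the finiteness asserted in [CMU] holds only per unit volume of $Q$.}
\end{remark}

\section{A geometric characterization}

We now show that one slice determines the whole submanifold.

\begin{theorem}
Let $\phi:M\rightarrow\c\h^n$ be a minimal Lagrangian immersion. Suppose that $\phi$ maps some hypersurface $\Sigma$ of $M$, however small, into an umbilical hypersurface of type {\rm a), b)} or {\rm c)}. Then $\phi$ is totally geodesic, or it is congruent to an open subset of one of the examples of the same type in Theorem 1.
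\end{theorem}

{\it Proof:\/} After a holomorphic isometry, $\phi|_\Sigma=[p]$ with $p:\Sigma\rightarrow P_{r_0}$. Shrink $\Sigma$ so that it has a unit normal $N$ in $M$ and $\phi$ has a horizontal lift $F$ near it. The real map $p$ is also a horizontal lift of $\phi|_\Sigma$, so we may assume that $F=p$ on $\Sigma$.

Let $E_1,\dots,E_{n-1}$ be a local orthonormal frame of $\Sigma$. Both $N$ and $\nu$ complete $E_1,\dots,E_{n-1},p$ to a unitary basis of $\c^{n+1}$. So $N=e^{i\alpha}\nu$ for a function $\alpha$ on $\Sigma$, and
\[
e^{i\beta}=e^{i\alpha}\det(E_1,\dots,E_{n-1},\nu,p)=\pm e^{i\alpha},
\]
because the last determinant is real. By Lemma 1, $\alpha$ is a constant $\alpha_0$. Changing the sign of $N$ if necessary, we have $\alpha_0\in[0,\pi)$.

If $\alpha_0=0$, then $\phi$ is tangent along $\Sigma$ to $\r\h^n$. If $\alpha_0\in(0,\pi)$, then by (\ref{data}) it is tangent along $\Sigma$ to the image of $[A(s_0)^{-1}F_\rho]$, for suitable $\rho$ and $s_0$. In both cases Lemma 2 finishes the proof.$_{\diamondsuit}$

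\vspace{0.3cm}

Taking $\Sigma$ inside a leaf, we obtain the main theorem of [CMU].

\begin{corollary}
A minimal Lagrangian immersion in $\c\h^n$ foliated by geodesic spheres (resp.\ tubes over hyperplanes, horospheres) of Lagrangian subspaces is totally geodesic, or it is congruent to an open subset of an example of type {\rm a)} (resp.\ {\rm b), c)}) in Theorem 1.
\end{corollary}

\begin{remark}
{\rm The proof of Theorem 2 also covers a totally geodesic hypersurface of $\r\h^n$, that is, $r_0=0$ in case b). There $\nu=-c$, so $\phi$ is tangent along $\Sigma$ to the Lagrangian subspace $[e^{i\alpha_0T}\r\h^n]$ and is totally geodesic.}
\end{remark}

Finally we recover the uniqueness statements of [CMU, Theorems 1, 2 and 3]. Invariance under $G$ is needed only in the weak sense that the Killing fields of $G$ are tangent to the submanifold.

\begin{corollary}
A minimal Lagrangian immersion $\phi:M\rightarrow\c\h^n$ invariant under $SO(n)$ (resp.\ $SO^1_0(n)$, $SO(n-1)\ltimes\r^{n-1}$) is totally geodesic, or it is congruent to an open subset of an example of type {\rm a)} (resp.\ {\rm b), c)}) in Theorem 1.
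\end{corollary}

{\it Proof:\/} Let $F$ be a local horizontal lift. For real vectors $v,w$ orthogonal to $c$, the traceless operator $Kz=(z,v)w-(z,w)v$ lies in the Lie algebra of $G$. So $KF=Y+i\mu F$, with $Y$ a tangent field and $\mu$ a real function. Since $X(KF,F)=2i\,\Im(KF,X)=0$ for tangent $X$, the function $\mu$ is constant. The flow of $Y$ for time $t$ therefore changes $F$ into $e^{t(K-i\mu)}F$, and $\beta$ into $\beta-(n+1)\mu t$. By Lemma 1, $\mu=0$. This means that $(KF,F)=0$, that is, $(F,v)\overline{(F,w)}$ is real for all such $v,w$.

Choose $q$ with $(F(q),c)\neq0$ and $F(q)\notin\c c$. This is possible because $F$ is an immersion and $F$ and its derivatives span $\c^{n+1}$. After multiplying $F$ by a constant phase, all the numbers $(F(q),v)$ are real, so $\Im F(q)\in\r c$. Now $e^{i\tau T}$ fixes $c^\perp$ and multiplies $c$ by $e^{i\varepsilon\tau}$ if $\varepsilon\neq0$, while $e^{i\tau T}z=z+i\tau(z,c)c$ if $\varepsilon=0$. Hence $e^{-i\tau T}F(q)$ is real for some $\tau$. Adding $\pi$ to $\tau$ in case b) if necessary, this vector lies in some $\pm P_r$. The $G$-orbit of $\phi(q)$ is then the umbilical hypersurface $[e^{i\tau T}P_r]$, and a piece of it lies in the submanifold. Theorem 2 applies.$_{\diamondsuit}$

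\end{document}
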